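\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{A triangle singularity behind the $Z_{cs}(3985)$ would leave no narrow peak in Heavy Ion Collisions, whatever the thermal masses and widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy-ion collisions have been proposed as a way to decide whether the $Z_{cs}(3985)$ is a hadron or a $D_{s2}^{*+}/D_s^{*-}/D^0$ triangle singularity. The evidence so far is the squared thermal loop for chosen masses and widths, which still peaks at $T=100$ MeV. We compute instead the rate at which a hadron gas drives the reaction. It is given by the triple cut of the triangle, a plateau with no logarithm at any temperature. The inclusive mass spectrum, divided by the two-body fusion factor, obeys an optimal bound: its product with $\exp[m_C^2/(2MT)]$ never decreases, where $M$ is a lower limit on the $D^0$ mass. At 100 MeV it can fall by at most 14\% over the interval in which a peak of the BES-III width falls by one half. In the nonrelativistic approximation we also show that a parent resonance in equilibrium, even if tuned to the singularity, adds only a smooth term. For loops that close after freeze out we obtain the line shape of a Gaussian fireball, with an error bound uniform in the $D_{s2}^*$ lifetime. Erasing the peak therefore requires neither a medium modification of the mesons nor completion of the loop inside the gas.
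\end{abstract}

Heavy-ion collisions may help to sort the new structures of hadron spectroscopy into particles and kinematic accidents. Abreu and Llanes-Estrada~\cite{AL1,AL2} proposed that a triangle singularity is washed out under two conditions: the medium must change the masses or widths in the loop appreciably, and the loop must close before freeze out. Their method is to square the finite-temperature triangle $I_\triangleleft$. Using the same quantity, Zhang, Hosaka, Wang and Yasui~\cite{Zhang} later found that a triangle and a molecular $Z_c(3900)$ shift and broaden in nearly the same way, which calls the test into question.

Our subject is the $Z_{cs}(3985)$, for which BES-III quotes a mass of 3982.5 MeV and a width of 12.8 MeV~\cite{BES}. It has been described as a threshold effect~\cite{Ikeno}, as a reflection~\cite{Wang}, and as a pole assisted by a triangle~\cite{Yang}, the option favored by a recent global fit~\cite{Chen}. The triangle is
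\[
A\to 1+2,\qquad 1\to 3+B,\qquad 2+3\to C,
\]
with $(1,2,3)=(D_{s2}^{*+},D_s^{*-},D^0)$, $B=K^+$, and $C$ a final state such as $D_s^-D^{*0}$ or $J/\psi K^-$. Llanes-Estrada and Abreu~\cite{LA} evaluated it numerically with estimated thermal parameters. They found the peak gone at 150 MeV but clearly visible at 100 MeV, and they anticipated that folding over initial momenta would weaken it further. Here we carry out that folding analytically and show that both conditions can be dropped.

It helps to see first why the loop alone cannot settle the matter. Let $\mu_{ij}$ be the reduced masses, $\mathbf k$ the kaon momentum in the rest frame of $A$, $\mathbf b=m_2\mathbf k/(m_2+m_3)$, and
\[
a^2=2\mu_{12}\Big(m_A-m_1-m_2+i\frac{\Gamma_1+\Gamma_2}{2}\Big),\qquad
c^2=2\mu_{23}\Big(m_C-m_2-m_3+i\frac{\Gamma_2+\Gamma_3}{2}\Big),
\]
with $\mathrm{Im}\,a,\mathrm{Im}\,c\ge0$. The Bose factors of charmed mesons are negligible, and the loop takes its standard nonrelativistic form~\cite{Guo},
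\begin{equation}\label{loop}
I_\triangleleft\propto\frac{\mu_{12}\mu_{23}}{m_1m_2m_3}\,J,\qquad
J=\int d^3r\,\frac{e^{icr}}{4\pi r}\,e^{i\mathbf b\cdot\mathbf r}\,\frac{e^{iar}}{4\pi r}
=\frac{i}{8\pi b}\ln\frac{a+c+b}{a+c-b}\ .
\end{equation}
Mass shifts move the singular point $a+c=b$ without removing it. Table~\ref{tab} shows that, at a fixed distance from the displaced thresholds, $|I_\triangleleft|^2$ retains 39\% of its vacuum value at 150 MeV.

\begin{table}[h]\centering
\caption{Parameters of~\cite{LA} and quantities derived from them, in MeV except for the last row. The windows are the ranges in which the singularity can be physical. The last three rows evaluate Eq.~(\ref{loop}) at $m_A=m_1+m_2+0.8$ MeV and $m_C=m_2+m_3+8$ MeV. We keep $\Gamma_1(0)$ as printed in~\cite{LA}; the measured value is $16.9\pm0.7$ MeV~\cite{PDG}.\label{tab}}
\medskip
\begin{tabular}{|c|ccc|}\hline
$T$ & 0 & 100 & 150\\ \hline
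$m_1,\ m_2,\ m_3$ & 2568, 2112.2, 1864.84 & 2563, 2107, 1856 & 2500, 2087, 1776\\
$\Gamma_1,\ \Gamma_2,\ \Gamma_3$ & 6.9, 0.1, 0.1 & 12, 2, 0.8 & 15, 10, 2\\ \hline
$m_C$ window & 3977--4003 & 3963--3989 & 3863--3893\\
$m_A$ window & 4680--4710 & 4670--4701 & 4587--4623\\ \hline
$a+c$ & $197+58i$ & $221+96i$ & $255+159i$\\
$b$ & 241 & 244 & 258\\
$|I_\triangleleft(T)/I_\triangleleft(0)|^2$ & 1 & 0.65 & 0.39\\ \hline
\end{tabular}
\end{table}

The wave $e^{iar}/r$ in Eq.~(\ref{loop}) describes particles 1 and 2 created at a single point, as in $e^-e^+$ annihilation. In a gas they are already present and are spread through the volume. The emission of $B$ and $C$ is then governed by the thermal average $\langle\bar{\mathrm T}[j_B^\dagger j_C^\dagger]\,\mathrm T[j_Bj_C]\rangle$ of the currents $j_B=\phi_3^\dagger\phi_1$ and $j_C=\phi_2\phi_3$. We adopt the setting of~\cite{LA}: an infinite, stationary gas, treated at one loop with dressed scalar propagators.

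There are two Wick contractions. One is the product of the separate emission rates of $B$ and $C$, which is the combinatorial background. In the other, particle 3 travels from the decay to the fusion. To lowest order in the charm densities it gives the rate per unit volume
\begin{equation}\label{rate}
W=\int\frac{d^4p_1}{(2\pi)^4}\frac{d^4p_2}{(2\pi)^4}\frac{d^3k}{(2\pi)^3 2E_B}\;
G_1^<(p_1)\,G_2^<(p_2)\;g^2\,|D_3(p_1-k)|^2\,F(m_C)\ .
\end{equation}
Here $m_A^2=(p_1+p_2)^2$ and $m_C^2=(p_1+p_2-k)^2$. The fusion factor $F$ is the squared $S$-wave amplitude for $2+3\to C$, integrated over the phase space of $C$. A genuine $Z_{cs}$ would be a pole of that amplitude, while in the pure triangle scenario $F$ is just phase space. The decay coupling $g^2$ may depend on the masses, which accounts for the spin-summed $D$ wave. For flow four-velocity $u$ and fugacities $z_i$,
\[
G_i^<(p)=2\pi z_i\,e^{-u\cdot p/T}\rho_i(p^2),\qquad
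|D_3(p)|^2=\frac{\pi\rho_3(m_3^2)}{m_3\Gamma_3}\bigg|_{m_3^2=p^2}\ .
\]
The spectral densities $\rho_i\ge0$ are arbitrary functions of the invariant mass, restricted to timelike momenta of positive energy. The factor $1/\Gamma_3$ is the known thermal regulator of on-shell exchange~\cite{GIM}.

Define the three relative rapidities $\zeta,\eta,\xi\ge0$ by
\begin{align*}
m_A^2&=m_1^2+m_2^2+2m_1m_2\cosh\zeta,\\
m_B^2&=m_1^2+m_3^2-2m_1m_3\cosh\eta,\\
m_C^2&=m_2^2+m_3^2+2m_2m_3\cosh\xi .
\end{align*}
The Coleman--Norton condition~\cite{CN} is $\zeta+\xi=\eta$, and the windows in table~\ref{tab} are $\xi\le\eta$ and $\zeta\le\eta$. Our first result replaces $|I_\triangleleft|^2$ by a probability.

\medskip\noindent
\textbf{(I)} \emph{For any temperature, flow and spectral densities,}
\begin{equation}\label{plateau}
\frac{dW}{dm_A^2\,dm_C^2}=W_0\,F(m_C)\,\frac{T}{m_A}K_1\Big(\frac{m_A}{T}\Big)\,\mathcal P,\qquad
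\mathcal P=\mathrm{Prob}\big(|\eta-\xi|\le\zeta\le\eta+\xi\big).
\end{equation}
\emph{The masses $m_i$ are drawn from the normalized integrand of the constant}
\[
W_0=\frac{z_1z_2}{2^{10}\pi^5}\int dm_1^2\,dm_2^2\,dm_3^2\;\rho_1\rho_2\rho_3\,\frac{g^2}{m_3\Gamma_3}\ ,
\]
\emph{which we assume finite. Triples for which any of the three steps is below threshold count as failures.}
\medskip

To derive this, fix the three masses and $P=p_1+p_2$. The Boltzmann factors combine into $e^{-u\cdot P/T}$ and leave the $p_2$ integral, which becomes the triple cut of the triangle. In the rest frame of $P$, two delta functions fix $E_2$ and $|\mathbf p_2|$, and the third fixes the angle between $\mathbf p_2$ and $\mathbf k$:
\[
\int d^4p_2\;\delta_+(p_2^2-m_2^2)\,\delta_+\big((P-p_2)^2-m_1^2\big)\,\delta_+\big((P-p_2-k)^2-m_3^2\big)=\frac{\pi\,\Theta}{4m_A|\mathbf k|}\ .
\]
Here $\Theta=1$ if the configuration exists and $\Theta=0$ otherwise. Relative rapidity is the distance in hyperbolic velocity space, so above the thresholds $\Theta=1$ exactly when $\zeta,\eta,\xi$ satisfy the triangle inequalities. The kaon phase space is $d^3k/2E_B=\pi|\mathbf k|\,dm_C^2/m_A$, and $|\mathbf k|$ cancels. Finally, as in the usual thermal average~\cite{GG}, $\int d^4P\,e^{-u\cdot P/T}=\int dm_A^2\,2\pi m_ATK_1(m_A/T)$. Collecting the factors gives Eq.~(\ref{plateau}).

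Since $\mathcal P\le1$, no logarithm develops, however small the widths. The Landau curve is merely one edge of a plateau. Moreover, the interval $[\,|\eta-\xi|,\eta+\xi\,]$ grows with $\xi$ as long as $\xi\le\eta$. For sharp masses, then, $\mathcal P$ \emph{never decreases across the $m_C$ window, at any fixed $m_A$}. With widths, any decrease between $m_C$ and $m_C'>m_C$ is at most the probability of the triples whose window ends below $m_C'$. The triangle inequalities are symmetric in $\xi$ and $\zeta$, so the same holds for the production variable $m_A$ across its own window.

At fixed $m_A$ the plateau does end, at $\xi=\eta+\zeta$, beyond the window. This is an ordinary reflection of the $D_{s2}^*$ band, and integrating over $m_A$ smooths it out:
\begin{equation}\label{inclusive}
\frac{dW}{dm_C^2}=2W_0T^2F(m_C)\,\Big\langle K_0\Big(\frac{m_-}{T}\Big)-K_0\Big(\frac{m_+}{T}\Big)\Big\rangle ,\qquad
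m_\pm^2=m_1^2+m_2^2+2m_1m_2\cosh(\eta\pm\xi).
\end{equation}
The brackets denote the same average over masses. The function inside them is analytic in $\xi$ and strictly increasing throughout the window, at every $T>0$.

A real collision superposes many temperatures and flows, and its $D_{s2}^*$ mesons need not be thermal. The next result allows for this and holds at all $m_C$. Write $\mathcal N=F^{-1}dN/dm_C^2$ for the yield, integrated over the momentum of $C$, with the fusion factor removed.

\medskip\noindent
\textbf{(II)} \emph{Let the yield be a sum of local rates for $2+3\to C$. In each cell, let particle 2 be Boltzmann distributed at a temperature $T\ge T_0$, with any flow, fugacity and spectral density. Let particle 3 be independent of it, with any nonnegative distribution of four-momenta of positive energy and mass $m_3\ge M$. Then}
\begin{equation}\label{slope}
\mathcal N(m_C')\ \ge\ \mathcal N(m_C)\,\exp\Big(-\frac{m_C'^{\,2}-m_C^2}{2MT_0}\Big)\qquad\text{for all } m_C'>m_C\ ,
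\end{equation}
\emph{and the constant in the exponent cannot be improved.}
\medskip

Equation~(\ref{rate}) is a special case, in which the distribution of particle 3 is proportional to $|D_3(p_3)|^2\int(d^3k/E_B)\,g^2G_1^<(p_3+k)$. Cuts on the kaon momentum, or a longer chain of reactions leading to particle 3, change only this distribution. The mechanism behind the bound is the Doppler broadening familiar from neutron resonances~\cite{BP}.

For the proof, fix a cell, $m_2$ and $p_3$, and let $y$ be the rapidity of particle 3 in the cell. Put $E_\pm=m_2\cosh(\xi\pm y)$ and $E_0=m_2\cosh\xi=(m_C^2-m_2^2-m_3^2)/2m_3$. The contribution to $\mathcal N$ vanishes below threshold, and above it is proportional to
\begin{equation}\label{cell}
\int\frac{d^3p_2}{2E_2}\,e^{-E_2/T}\,\delta\big(m_C^2-(p_2+p_3)^2\big)
=\frac{\pi}{2|\mathbf p_3|}\;e^{-E_0/T}\int_{E_--E_0}^{E_+-E_0}d\epsilon\;e^{-\epsilon/T}.
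\end{equation}
Now $\partial_\xi(E_\pm-E_0)=m_2[\sinh(\xi\pm y)-\sinh\xi]$. As $m_C$ grows, the upper limit therefore rises and the lower limit falls, so the last integral is nondecreasing. Since $m_3T\ge MT_0$, the product of Eq.~(\ref{cell}) with $e^{m_C^2/2MT_0}$ is also nondecreasing. This property survives any sum with nonnegative weights, which proves Eq.~(\ref{slope}). For optimality take $m_3=M$, $T=T_0$ and $y\to0$. Then $\mathcal N\propto\sinh\xi\;e^{-E_0/T_0}$, whose logarithmic slope in $m_C^2$ tends to $-1/(2MT_0)$ at large $\xi$.

For the $Z_{cs}$ we choose $M=1.7$ GeV, which with the widths of table~\ref{tab} discards less than 0.5\% of the $D^0$ spectral weight. A Breit--Wigner peak with the BES-III parameters halves between 3982.5 and 3988.9 MeV. Over that interval Eq.~(\ref{slope}) allows a fall of at most 14\% for $T_0=100$ MeV and 10\% for $T_0=150$ MeV. Halving takes at least 29 and 44 MeV, respectively. A downward thermal shift of the peak only tightens these limits. The narrow peak that survived at 100 MeV in~\cite{LA} is thus absent from the rate.

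One might object that the gas could contain a resonance $A$, such as a vector charmonium near 4.68 GeV, whose decay does create 1 and 2 at a point and so brings back $|I_\triangleleft|^2$. To examine this we extend Eq.~(\ref{loop}) to an arbitrary state of the pair. Define
\[
\langle\chi|\psi\rangle=\int d^3r\,\frac{e^{icr}}{4\pi r}\,e^{i\mathbf b\cdot\mathbf r}\,\psi(\mathbf r).
\]
If $\psi(t)$ is the relative wave function of the undecayed $(1,2)$ pair, the amplitude at energy $E=m_A-m_1-m_2$ is proportional to $\int dt\,e^{iEt}\langle\chi|\psi(t)\rangle$. A pair created at the origin gives back $J$.

Summing over the kaon at fixed $m_C$ means integrating over $E$. We do so in the Wigner--Weisskopf approximation, holding the decay vertex, the kaon phase space and $b$ fixed. This neglects the Doppler shift of the kaon, which changes $b$ by up to about 20\% here. Parseval's identity then gives
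\begin{equation}\label{parseval}
\mathcal N(c)\propto\int dt\;\langle\chi|\varrho(t)|\chi\rangle ,
\end{equation}
where $\varrho(t)$ is the density matrix of the undecayed pair and an average over the direction of $\mathbf b$ is understood. The two remaining results follow from Eq.~(\ref{parseval}), for the states specified, with no further approximation.

In equilibrium, with widths small compared with $T$, the state is $\varrho\propto e^{-H/T}$, where $H$ is the Hamiltonian of the pair including its coupling to $A$. Let $\Delta^2=\mu_{12}T$.

\medskip\noindent
\textbf{(III)} \emph{Let 1 and 2 have an elastic, zero-range $S$-wave interaction without bound states. Suppose that its $S$ matrix is analytic, with $|S(q)|\le1$, in the upper half plane of the relative momentum $q$. Then the interaction changes $\langle\chi|e^{-H/T}|\chi\rangle$ by a term $\delta(c)$ that satisfies}
\begin{equation}\label{res}
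|\delta(c)|\le\frac{1}{(2\pi)^{3/2}\Delta}\ ,\qquad |\delta(c)-\delta(c')|\le\frac{|c-c'|}{4\pi\Delta^2}\ .
\end{equation}

The hypothesis covers a resonance of any position and width, $S=(q_0^2-q^2+i\nu q)/(q_0^2-q^2-i\nu q)$ with $q_0,\nu>0$, and any product of such factors. In particular it covers one tuned to the singularity, $q_0+c=b$.

To prove Eq.~(\ref{res}), write $S=e^{2i\varphi}$ and sum over the radial eigenfunctions $\sqrt{2/\pi}\,\sin(qr+\varphi)$. Using $S(-q)=S(q)^*$, the kernel of $e^{-H/T}$ differs from the free one by
\[
\frac{h(r+r')}{4\pi rr'}\ ,\qquad h(s)=\int_{-\infty}^{\infty}\frac{dq}{2\pi}\,e^{-q^2/2\Delta^2+iqs}\,[1-S(q)] .
\]
Moving the contour to $\mathrm{Im}\,q=\Delta^2s$ and using $|1-S|\le2$ gives $|h(s)|\le\sqrt{2/\pi}\,\Delta\,e^{-\Delta^2s^2/2}$. After the angular integrations,
\[
\delta(c)=\frac1{4\pi}\int_0^\infty\! dr\int_0^\infty\! dr'\;h(r+r')\,\frac{\sin br}{br}\,\frac{\sin br'}{br'}\;e^{icr-ic^*r'} .
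\]
For $\mathrm{Im}\,c\ge0$ the exponential has modulus at most 1 and Lipschitz constant at most $r+r'$. The two constants in Eq.~(\ref{res}) are then the bounds on $\frac1{4\pi}\int_0^\infty s|h|\,ds$ and $\frac1{4\pi}\int_0^\infty s^2|h|\,ds$.

The squared triangle is contained in this calculation, as the square of the scattered wave. Its singular part is cancelled by interference with the unscattered wave, because $|S|=1$ on the real axis. This is an initial-state counterpart of Schmid's cancellation~\cite{Schmid}, obtained with the phase-shift sum of Beth and Uhlenbeck~\cite{BU}. For scale, at small $\Gamma_2+\Gamma_3$ the free term is about $c\,e^{-(b^2+c^2)/2\Delta^2}/(4\pi\,\mathrm{Im}\,c^2)$. At 100 MeV, the variation of $\delta$ allowed over the half width of the $Z_{cs}$ ($|c-c'|\simeq49$ MeV) is about 2\% of this.

There is still the matter of timing, since many $D_{s2}^*$ mesons decay after freeze out, when no medium is left to affect the loop. We treat them with vacuum masses, $\Gamma_2=\Gamma_3=0$ and real $c\ge0$. As in femtoscopy~\cite{Koonin,LL}, we give the pair at freeze out a Gaussian relative Wigner function, proportional to $\exp(-r^2/2R^2-q^2/2\Delta^2)$, and let it evolve freely. The source size now regulates the on-shell exchange, as the beam size does at colliders~\cite{MS}. Set
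\[
x=\frac t\tau,\qquad \tau=\frac{\mu_{12}R}{\Delta},\qquad \gamma=\Delta^2-\frac1{4R^2},\qquad \lambda=\frac{b^2(1+x^2)}{2\gamma},\qquad
\mathcal N_*=\frac{1}{4\sqrt{2\pi}\,R^2\gamma\Delta}\ .
\]
By Eq.~(\ref{parseval}), $\mathcal N$ is the average of $\mathcal N_x=\langle\chi|\varrho_x|\chi\rangle$ over the decay time, where $\varrho_x$ is the freely evolved state of unit trace.

\medskip\noindent
\textbf{(IV)} \emph{For $R\Delta\ge3$ and every decay time, $\mathcal N_x=\mathcal N_*\,[G_x(c)+e_x(c)]$, where}
\begin{equation}\label{G}
G_x(c)=\frac12\int_{-1}^1dn\;e^{-\lambda(1-n^2)}\,e^{-(c-bn)^2/2\Delta^2}\,\mathrm{erfc}\Big(\frac{(c-bn)\,x}{\sqrt2\,\Delta}\Big).
\end{equation}
\emph{With primes denoting derivatives in $c$,}
\begin{equation}\label{bounds}
0<G_x\le1,\qquad -G_x''\le\min\Big(\frac{1+x^2}{\Delta^2},\frac{1.3}{b^2}\Big),\qquad
|e_x|\le\frac1{2bR},\qquad |e_x''|\le\frac{2(1+x^2)}{3\gamma\,bR}\ .
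\end{equation}

To show this, put $\mathbf X=(\mathbf r+\mathbf r')/2$ and $\mathbf s=\mathbf r-\mathbf r'$. Free evolution of the Gaussian gives
\[
\varrho_x(\mathbf r,\mathbf r')=d_x\exp\Big(-\frac{X^2}{2R_x^2}-\frac{\Delta_x^2s^2}{2}+i\kappa\,\mathbf X\cdot\mathbf s\Big),
\]
\[
R_x^2=R^2(1+x^2),\qquad \Delta_x^2=\frac{\Delta^2}{1+x^2},\qquad \kappa=\frac{\Delta\,x}{R(1+x^2)},\qquad d_x=(2\pi R_x^2)^{-3/2}.
\]
The average over the direction of $\mathbf b$ supplies a factor $\sin(bs)/bs$. Introduce $v=r-r'$ and $\ell=(r+r')/2$. Then $d^3r\,d^3r'=8\pi^2rr's\,ds\,dv\,d\ell$ on $|v|\le s\le2\ell$, while $X^2=\ell^2+(v^2-s^2)/4$ and $\mathbf X\cdot\mathbf s=v\ell$. The $s$ integral leaves
\begin{equation}\label{split}
\mathcal N_x=\frac{d_x}{2}\int_{-\infty}^\infty\! dv\int_0^\infty\! d\ell\;
e^{i(c+\kappa\ell)v-\ell^2/2R_x^2-v^2/8R_x^2}\,\Big[\Phi(v)-\Phi\big(\max(|v|,2\ell)\big)\Big],
\end{equation}
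where, with $\gamma_x=\gamma/(1+x^2)$,
\begin{equation}\label{Phi}
\Phi(v)=\int_{|v|}^\infty ds\,e^{-\gamma_xs^2/2}\,\frac{\sin bs}{b}
=\frac{e^{-\gamma_xv^2/2}}{2\gamma_x}\int_{-1}^1dn\;e^{-ibnv-\lambda(1-n^2)} .
\end{equation}
The two forms agree because each is $1/2\pi$ times the integral of $e^{-\gamma_xs^2/2-i\mathbf b\cdot\mathbf s}$ over the plane $s_z=v$, averaged over the direction of $\mathbf b$.

In the first term of Eq.~(\ref{split}), the $v$ integral gives $(\sqrt{2\pi}/\Delta_x)\,e^{-(w+\kappa\ell)^2/2\Delta_x^2}$ with $w=c-bn$. The identity
\[
\frac{\ell^2}{R_x^2}+\frac{(w+\kappa\ell)^2}{\Delta_x^2}=\Big(\frac\ell R+\frac{wx}{\Delta}\Big)^2+\frac{w^2}{\Delta^2}
\]
turns the $\ell$ integral into an error function, and the result is $\mathcal N_*G_x$.

Now let $\omega=\int_0^1dn\,e^{-\lambda(1-n^2)}=\mathcal D(\sqrt\lambda)/\sqrt\lambda\le1$. Here $\mathcal D$ is Dawson's integral, which satisfies $\mathcal D(y)<0.542$ and $y\mathcal D(y)<0.65$ for $y\ge0$~\cite{AS}. Pair $n$ with $-n$ in Eq.~(\ref{G}). For $c\ge0$ the two complementary error functions add up to at most 2, so $G_x\le\omega$. Before the $\ell$ integration, $G_x$ is a positive superposition of Gaussians in $c$ of variance $\Delta_x^2$. Hence $-G_x''\le G_x/\Delta_x^2\le\omega(1+x^2)/\Delta^2\le2\lambda\omega/b^2$, which gives both curvature bounds.

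The second term of Eq.~(\ref{split}) is $\mathcal N_*e_x$. By Eq.~(\ref{Phi}), $|\Phi(s)|\le\omega\,e^{-\gamma_xs^2/2}/\gamma_x$. The region $\max(|v|,2\ell)\le s$ has area $s^2$, so
\[
|e_x|\le\frac{d_x\,\omega}{\gamma_x^2\,\mathcal N_*}=\frac{2\sqrt2}{\pi}\,\frac{\Delta}{\sqrt\gamma}\,\frac{\mathcal D(\sqrt\lambda)}{bR}\le\frac1{2bR}\ .
\]
Two derivatives in $c$ bring down $v^2$, whose integral over that region is $s^4/3$. This multiplies the estimate by $4/(3\gamma_x)$ and completes the proof of Eq.~(\ref{bounds}).

For any lifetime, the spectrum therefore lies within $\mathcal N_*/(2bR)$ of a curve whose downward curvature never exceeds $1.3\,\mathcal N_*/b^2$. The scale $b$ is that of the entire Coleman--Norton window. The onset at threshold, $c=0$, remains, but $D_s^*$ and $D^0$ mesons emitted directly from the fireball produce such an onset too.

To turn this into a width we need a lower bound on $\mathcal N$. Jensen's inequality applied to $\mathrm{erfc}\,y=\frac{2}{\sqrt\pi}e^{-y^2}\int_0^\infty dt\,e^{-t^2-2yt}$ gives $\mathrm{erfc}\,y\ge e^{-y^2-2y/\sqrt\pi}$. Applying it again to the averages over $n$ and over the decay time, and using $\gamma\le\Delta^2$, we find
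\begin{equation}\label{lower}
\frac{\mathcal N}{\mathcal N_*}\ge\exp\Big[-\frac{b^2+c^2}{2\gamma}\,\langle1+x^2\rangle-\sqrt{\frac2\pi}\,\frac{c\,\langle x\rangle}{\Delta}\Big]-\frac1{2bR}\ ,
\end{equation}
where $\langle x\rangle=1/(\Gamma_1\tau)$ and $\langle x^2\rangle=2\langle x\rangle^2$.

Take $T=100$ MeV, $R=7$ fm (a Gaussian radius of about 5 fm for each meson), $b=241$ MeV and the measured $\Gamma_1=16.9$ MeV. Then $\Delta=340$ MeV, $\tau=24$ fm, $\langle x\rangle=0.49$ and $1/(2bR)<0.06$. At the BES-III mass, $c=104$ MeV, Eqs.~(\ref{bounds}) and~(\ref{lower}) give
\[
\mathcal N\ge0.51\,\mathcal N_*\ ,\qquad -\mathcal N''\le1.4\times10^{-5}\ \mathrm{MeV}^{-2}\,\mathcal N_*\ .
\]
At the top of a Breit--Wigner peak of width $\Gamma_Z$ one has $-\mathcal N''/\mathcal N=8c^2/(\mu_{23}\Gamma_Z)^2$. Any maximum at that mass would thus have an apparent width $\Gamma_Z>56$ MeV, more than four times the reported one. Even the smaller $\Gamma_1$ of table~\ref{tab} gives $\Gamma_Z>24$ MeV.

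These results have a definite scope. They concern emission from the gas and from a Gaussian freeze-out source, treated separately, and they omit later rescattering of the particles in $C$. A parent that leaves the fireball and decays in vacuum keeps its vacuum line shape. The bounds place no restriction on $F$, so they do not separate a pole from a strong two-body cusp. A pole as broad as that of~\cite{Chen}, with a half width near 29 MeV, would lie at the limit of what Eq.~(\ref{slope}) can discriminate at 100 MeV.

Within that scope, we conclude that the triangle cannot imitate a narrow $Z_{cs}(3985)$ in a heavy-ion collision, whether it closes in the gas or after freeze out, and even if the medium does not shift the mesons at all. A promptly produced peak of the reported width would have to come from the $D_s^{*-}D^0$ amplitude itself.

\end{document}
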